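\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The evolving voter model at small mean degree:\\ a phase transition above $2$, and none just above $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the rewire-to-random evolving voter model, a discordant edge is rewired with probability $\alpha$ and otherwise transmits an opinion. Durrett et al.\ conjectured that, on an Erd\H{o}s--R\'enyi graph with $n$ vertices and mean degree $\lambda>1$, the absorption time changes from order $n^2$ to order $n$ as $\alpha$ increases. We show that both phases occur for \emph{every} $\lambda>2$ when the initial density is close to $\frac12$. This includes the case $\lambda=4$ of the original simulations. We also show that the conjecture fails in two regimes: absorption takes $O(n)$ steps for all $\alpha\in(0,1)$ when $\lambda<11/10$, and also, for any $\lambda$, when the initial minority is small. The proofs rest on the fact that a rewired half-edge lands uniformly, whatever caused it to move. We combine this with a bound on coalescence in terms of cycle rank, sprinkling on many time scales, and a contraction estimate for the opinions stored in small components.
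\end{abstract}

\section{Introduction and main results}

\subsection{Motivation and background}

A network is \emph{co-evolving} when its edges and the states of its vertices drive each other. The standard example is the \emph{evolving voter model}, introduced by Holme and Newman~\cite{HN} and studied with two opinions by Durrett et al.~\cite{D}. When two neighbours disagree, either one imitates the other or, with probability $\alpha$, the edge between them is rewired. The process is absorbed when no neighbours disagree.

Durrett et al.\ start from an Erd\H{o}s--R\'enyi graph with mean degree $\lambda>1$ and independent opinions of density $u$. Their conjecture, as recorded in \cite[Section~1]{BS}, is that there is a critical value $\alpha_c(u)\in(0,1)$. Above it, absorption takes $O(n)$ steps and the density barely changes. Below it, absorption takes order $n^2$ steps and the density changes macroscopically. The evidence consists of heuristics and of simulations at $\lambda=4$.

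The closest rigorous result is by Basu and Sly~\cite{BS}, who established both phases on the \emph{dense} graph $G(n,\frac12)$, with $1-\alpha$ of order $1/n$. Basak, Durrett and Zhang~\cite{BDZ} extended the statements about rapid absorption to mean degree $n^a$, $0<a<1$. Other co-evolving voter models are treated in \cite{AHR,EHS}, and sparse graphs with rewiring that ignores the opinions in \cite{ABHHQ}. The proof in \cite{BS} keeps the whole graph an expander. This is impossible at bounded degree, where a positive fraction of the vertices lies in small components.

Here we ask for which $\lambda$ and $u$ the conjectured slow phase exists. Our starting point is the idea of Avena, G\"{u}lda\c{s}, van der Hofstad and den Hollander~\cite{AGHH} that a random walk forgets where it started as soon as it crosses a rewired edge.

\subsection{Model}

Fix $\lambda>1$, $u\in(0,\frac12]$ and $\alpha\in(0,1)$, and put $\beta=1-\alpha$. The state at time $t$ is a multigraph $G_t$ on $V=\{1,\dots,n\}$, with $m$ labelled edges, together with opinions $\sigma_t\in\{-1,1\}^V$. Each edge consists of two \emph{half-edges}. The graph $G_0$ is $G(n,\lambda/n)$, and each initial opinion is independently $+1$ with probability $u$.

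An edge is \emph{discordant} if its ends disagree, and $D_t$ is the number of such edges. If $D_t>0$, then step $t$ is as follows.
\begin{enumerate}
\item Choose a discordant edge $e_t$ uniformly, and call its ends $x_t,y_t$ in uniformly random order.
\item With probability $\beta$, the vertex $y_t$ \emph{flips} to the opinion of $x_t$.
\item Otherwise $e_t$ is \emph{rewired}: its half-edge at $y_t$ moves to a \emph{target} $z_t$ chosen uniformly from $V\setminus\{x_t\}$.
\end{enumerate}
This is the rewire-to-random rule in the convention of \cite{BS}, which allows parallel edges. Let $U_t$ be the fraction of vertices holding the minority opinion, and put
\[
\tau=\inf\{t\colon D_t=0\},\qquad \tau_\varepsilon=\inf\{t\colon U_t\le\tfrac12-\varepsilon\}.
\]
Until time $\tau$, the number of vertices with opinion $+1$ is a simple random walk that moves with probability $\beta$ per step. In particular, $\E\tau\le n^2/(4\beta)$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$ with all other parameters fixed.

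\subsection{Main theorems}

\begin{theorem}[{\bf Persistence for every mean degree above 2}]\label{thm:slow}
For every $\lambda>2$ there are $\varepsilon,\alpha_0>0$ such that $\tau_\varepsilon<\tau$ whp whenever $\alpha\le\alpha_0$ and $u>\frac12-\varepsilon$. Consequently,
\begin{equation}\label{eq:slow}
\lim_{c\downarrow0}\liminf_{n\to\infty}\P\big(cn^2\le\tau\le n^2/c\big)=1,\qquad
\limsup_{n\to\infty}\E U_\tau\le\tfrac12-\varepsilon<u.
\end{equation}
\end{theorem}

\begin{theorem}[{\bf Rapid absorption}]\label{thm:fast}
For every $\lambda>1$ there is $u_0(\lambda)>0$ such that, in each of the following cases, $\tau/n$ is bounded in probability and $U_\tau\to u$ in probability:
\begin{itemize}
\item[\rm(a)] $\alpha>(2\lambda-2)/(2\lambda-1)$;
\item[\rm(b)] $\lambda<11/10$, with $\alpha$ and $u$ arbitrary;
\item[\rm(c)] $u<u_0(\lambda)$, with $\alpha$ arbitrary.
\end{itemize}
\end{theorem}

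\subsection{Discussion}

{\bf 1.} Theorems~\ref{thm:slow} and~\ref{thm:fast}(a) give both conjectured phases for every $\lambda>2$ and $u$ near $\frac12$. Parts (b) and (c) show that the conjecture is false without some restriction on each of $\lambda$ and $u$. In particular, a giant component in $G_0$ does not guarantee a slow phase. We do not prove that a single critical value separates the phases. The range $11/10\le\lambda\le2$, intermediate values of $u$, and the rewire-to-same rule of \cite{D} are not settled here.

\medskip\noindent
{\bf 2.} In \cite{AGHH} the edges to be rewired are chosen independently of the walk, and the first crossing of a rewired edge is nearly a strong stationary time. Here the opinions choose the edges, so that stopping time is not directly usable. We keep the reason behind it: the target is uniform regardless of the past. We show that almost every half-edge has moved recently, and that the new edges tie all large components together. The ancestral random walks of the voter model then see the same mean opinion from almost every starting point in the giant component.

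\medskip\noindent
{\bf 3.} The value $2$ comes from a conservation law. The cycle rank is always at least $m-n$, and small coalescence classes can contain few cycles. So many neighbours have different ancestors (Lemma~\ref{lem:rank}). This is a finite form of the fact that amenable unimodular trees have mean degree at most $2$; see Aldous and Lyons~\cite{AL}.

\medskip\noindent
{\bf 4.} We also borrow duality from Holley and Liggett~\cite{HL}, and the sampling of targets from lists from \cite{BS}. The separation of time scales in Section~\ref{sec:equil} is the picture proposed in \cite{D}, following Cox and Greven~\cite{CG}. The iteration over scales in Section~\ref{sec:robust} is in the spirit of Riordan and Warnke~\cite{RW}. The constant in Theorem~\ref{thm:fast}(a) is the pair approximation of \cite{D} at $u=\frac12$.

\subsection{Outline}

Section~\ref{sec:blocks} reduces Theorem~\ref{thm:slow} to four propositions. They concern the sparsity of small sets (Section~\ref{sec:thin}), the giant component (Section~\ref{sec:robust}), local equilibrium (Section~\ref{sec:equil}) and the mean opinion in the giant component (Section~\ref{sec:stable}). Section~\ref{sec:fast} proves Theorem~\ref{thm:fast}.

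\section{Block decomposition}\label{sec:blocks}

Put $\zeta=\min\{\tau,n^3\}$. Write $\P_t,\E_t$ for conditioning on the history before step $t$, and $d(v)$ for the current degree of $v$. We work on the whp event that $m=(\frac\lambda2+o(1))n$ and that $\sum_v d(v)^2\le Cn$ at time $0$. Constants $C$ depend only on $\lambda$ unless indicated otherwise.

An event holds \emph{with overwhelming probability} (wop) if it fails with probability at most $e^{-n^c}$ for some $c>0$. Polynomially many such events can be intersected.

\begin{lemma}[{\bf Counts and compensators}]\label{lem:conc}
Let $N=\sum_{t\in I}\xi_t$, where $I$ is a deterministic interval and $\xi_t\in[0,b]$ is known after step $t$. Let $\widehat N=\sum_{t\in I}\E_t\xi_t$ be its compensator. With probability at least $1-2e^{-r}$,
\[
N\le2\widehat N+br,\qquad \widehat N\le2N+2br.
\]
\end{lemma}

\begin{proof}
On $[0,1]$ we have $e^w\le1+2w$ and $e^{-w}\le1-w/2$. Hence $e^{(N-2\widehat N)/b}$ and $e^{(\widehat N/2-N)/b}$ have mean at most $1$.
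\end{proof}

The \emph{cycle rank} $\cyc$ of a multigraph, or of a set of edges, is the least number of edges whose deletion leaves a forest.

\begin{proposition}[{\bf Sparsity of small sets}]\label{prop:thin}
There are $a(\eta)>0$, $\eta\in(0,1)$, and $g\in(0,1)$, depending only on $\lambda$, such that for every $\eta$ and every $\alpha\le\frac12$, whp for all $t\le\zeta$:
\begin{itemize}
\item[\rm(i)] every set of at most $a(\eta)n$ vertices meets at most $\eta n$ edges of $G_t$;
\item[\rm(ii)] every subgraph of $G_t$ whose components have at most $a(\eta)n$ vertices has cycle rank at most $\eta n$;
\item[\rm(iii)] if $\lambda>2$, then $G_t$ has a subgraph $H_t$ with at least $gn$ vertices, all of degree at most $1/g$ in $G_t$, such that $\cyc(H_t)\ge gn$ and at least $g|W|$ edges of $H_t$ leave each set $W$ of at most half its vertices.
\end{itemize}
\end{proposition}

Until Section~\ref{sec:fast} we assume $\alpha\le\frac12$, and outside Section~\ref{sec:thin} also $\lambda>2$. Let $\Gamma_t$ be the largest component of $G_t$, so that $|\Gamma_t|\ge gn$, and let $\mu_t$ be the average of $\sigma_t$ over $\Gamma_t$. Let $X_t$ be the vertex set of the component of $x_t$ in $G_t-e_t$. Write $D_t(F)$ for the number of discordant edges in a set $F$.

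We split time into \emph{blocks} $[s,s+Ln)$, where $L$ is a large integer. Their starting points $s\in\{0,Ln,2Ln,\dots\}$ are the \emph{block times}.

\begin{definition}[{\bf Balanced blocks}]
A block $B=[s,s+Ln)\subset[0,\zeta)$ is \emph{$(K,\delta)$-balanced} if:
\begin{itemize}
\item[\rm(B1)] $\sum_{t\in B}D_t(F)/D_t\ge\frac18gn\sum_{t\in B}1/D_t$ for every edge set $F$ that has cycle rank at least $gn/2$ in $G_s$;
\item[\rm(B2)] $\sum_{t\in B}\P_t(e_t\text{ lies in a component with at most }2K\text{ vertices})\le\delta|B|$;
\item[\rm(B3)] for all $i\le K$ and $\iota\in\{-1,1\}$,
\[
\sum_{t\in B}\E_t\Big[\one_{\{|X_t|=i\}}\sum_{v\in X_t}\big(\iota\sigma_t(v)-(\iota\mu_s)_+\big)\Big]\le\delta|B|.
\]
\end{itemize}
\end{definition}

\begin{proposition}[{\bf Robust giant component}]\label{prop:robust}
There are $h(\eta)>0$, $\eta\in(0,1)$, depending only on $\lambda$, with the following property. Call a graph \emph{$\eta$-robust} if every cut with at most $h(\eta)n$ edges has a side on which at most $\eta n$ vertices belong to components of the graph larger than $1/h(\eta)$. If $\alpha L$ is small enough, given $\eta$, then whp $G_s$ is $\eta$-robust at every block time $s\le\zeta$ for which all earlier blocks satisfy {\rm(B1)}.
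\end{proposition}

\begin{proposition}[{\bf Local equilibrium}]\label{prop:equil}
For all $K,\delta$ there are $\eta,L$ such that, for small enough $\alpha$, whp the following holds at every block time $s\le\min\{\tau,n^3/2\}$. If $G_s$ is $\eta$-robust and $|\mu_s|\le\frac12$, then $\tau>s+Ln$ and the block starting at $s$ is $(K,\delta)$-balanced.
\end{proposition}

\begin{proposition}[{\bf Stability of the mean opinion}]\label{prop:stable}
There are $\varepsilon,\eta_1,\eta_2,K,\delta$, depending only on $\lambda$, such that if $u>\frac12-\varepsilon$ and $\alpha L$ is small enough, then whp the following holds at every block time $s\le\zeta$ with $s<\tau_\varepsilon$. If all earlier blocks are $(K,\delta)$-balanced, and the graph is $\eta_1$-robust and $\eta_2$-robust at all block times up to and including $s$, then $|\mu_s|\le\frac12$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
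Take the constants of Proposition~\ref{prop:stable}, then $\eta,L$ from Proposition~\ref{prop:equil}, and then $\alpha$ small. Let $s<\min\{\tau_\varepsilon,n^3/2\}$ be a block time, and suppose that all earlier blocks are balanced. Propositions~\ref{prop:robust}, \ref{prop:stable} and \ref{prop:equil}, in this order, show that $G_s$ is robust, that $|\mu_s|\le\frac12$, and that the next block is balanced and ends before $\tau$. By induction, $\tau>\min\{\tau_\varepsilon,n^3/2\}$ whp. Since $\E\tau=O(n^2)$, this gives $\tau>\tau_\varepsilon$ whp.

The first part of \eqref{eq:slow} now follows from the random walk description of the density. The second follows by optional stopping, because $U_t$ is a concave function of a bounded martingale.
\end{proof}

\section{Renewal of the half-edges}\label{sec:thin}

Only discordant edges are rewired, so a half-edge could in principle stay in place forever. We show that few do, with bounds that do not depend on $\alpha\le\frac12$. Write $m_t(S)$ for the number of edges of $G_t$ inside $S$.

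\begin{lemma}[{\bf Edges created inside a set}]\label{lem:created}
Wop, for all intervals $I\subset[0,\zeta)$ and all $S\subset V$ with $\rho=|S|/n>0$, at most $C(\rho^2\alpha|I|+n\sqrt\rho)$ rewirings in $I$ have $x_t,z_t\in S$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:conc} with $r=2n\sqrt\rho\ge\log\binom{n}{\rho n}+\frac12\sqrt n$. At most $4\rho\alpha|I|+r$ rewirings have $z_t\in S$. The number with $y_t\in S$ exceeds this by at most $2m$, so its compensator is at most $C(\rho\alpha|I|+n)$. Since $x_t$ and $y_t$ have the same conditional law, the count in the statement has compensator at most $2\rho$ times this.
\end{proof}

\begin{lemma}[{\bf Old half-edges move}]\label{lem:move}
Let $1\le k\le n^{3/2}$, let $I=[s,s+\lceil kn/\alpha\rceil)$, and let $O$ be a set of half-edges known at time $s$. Let $N$ be the number of members of $O$ that move during $I$. Wop, if $I\subset[0,\zeta)$, then there is $W\subset V$ with $|W|\le Cn/k$ and
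\[
|O|\le C\big(N+m_s(W)+nk^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
The idea is that a path between two vertices that flip often must often contain a discordant edge. We use Lemma~\ref{lem:conc} with $r=nk^{-1/2}$ unless stated otherwise.

\emph{Paths.} Call a vertex heavy if its degree at time $s$ exceeds $k$, and light otherwise. Consider the edges that contain a member of $O$. Each one with two light ends is declared a path. At each heavy vertex, pair up such edges leading to distinct light vertices into paths of length two, for as long as possible. The leftover edges from that vertex to light vertices all lead to a single light vertex. Let $W_0$ consist of these light vertices and the heavy ones, so that $|W_0|\le Cn/k$. We obtain a family $\mathcal P$ of edge-disjoint paths, each with two distinct light ends, such that
\begin{equation}\label{eq:paths}
|O|/2\le2|\mathcal P|+m_s(W_0).
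\end{equation}
A vertex is an end of at most $k$ paths.

A path is \emph{active} until one of its edges is rewired, or until its ends have together been targets more than $32k$ times. The sum over $\mathcal P$ of these target counts has compensator at most $8k|\mathcal P|$. Hence at most $|\mathcal P|/2+r$ paths stop being active for the second reason. The first rewiring of an edge of a path moves a new member of $O$ with probability at least $\frac12$. Hence at most $C(N+r)$ paths stop for the first reason.

\emph{Upper bound on losses.} Consider pairs consisting of a step $t\in I$ and an active path that has $y_t$ as an end. Let $N_1$ count the pairs in which the step is a flip, $N_2$ those in which it is a flip and the ends of the path disagree beforehand, and $N_3$ those in which it is a rewiring. Each flip at an end toggles agreement, so $N_1\le2N_2+|\mathcal P|$. Also $\widehat N_3=(\alpha/\beta)\widehat N_1$.

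If the ends of an active path disagree, then one of its edges is discordant. A new member of $O$ on this path then moves with probability at least $\alpha/(2D_t)$. The ends have total degree at most $34k$, so one of them flips with probability at most $34k\beta/(2D_t)$. Thus $\widehat N_2\le34k(\beta/\alpha)\widehat N$. Combining these relations with Lemma~\ref{lem:conc} and $\alpha\le\beta$ gives
\begin{equation}\label{eq:N3}
N_3\le Ck(N+r)+4|\mathcal P|.
\end{equation}

\emph{Lower bound on losses.} At a rewiring, each vertex belongs to $\{y_t,z_t\}$ with probability at least $1/n$. By Lemma~\ref{lem:conc} with $r=n$, every set $S$ gains and loses at least $k|S|/2-2n$ half-edges in total during $I$. Its gains exceed its losses by at most $2m$. Hence the set $W_1$ of vertices that lose fewer than $k/8$ half-edges has size at most $Cn/k$. Put $W=W_0\cup W_1$. A path with both ends in $W_1$ lies inside $W$, so
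\[
N_3\ge\tfrac k8\big(|\mathcal P|/2-C(N+r)-m_s(W)\big).
\]
Since $|\mathcal P|/k\le Cr$, the claim follows from \eqref{eq:paths} and \eqref{eq:N3}.
\end{proof}

\begin{lemma}[{\bf Bounded ages}]\label{lem:ages}
For every $\eta>0$ there is $R=R(\lambda,\eta)$ such that wop, for all $t\in[Rn/\alpha,\zeta]$, all but $\eta n$ half-edges move during $[t-Rn/\alpha,t)$.
\end{lemma}

\begin{proof}
We show that, for a large constant $A\ge1$,
\begin{equation}\label{eq:dense}
m_t(S)\le An(|S|/n)^{1/4}\qquad\text{for all }S\subset V,\ t\le\zeta.
\end{equation}
A \emph{$k$-period} consists of $\lceil C\log(2k)\rceil$ consecutive intervals as in Lemma~\ref{lem:move}. Suppose that \eqref{eq:dense} holds at the start of each of them. The number $o_j$ of half-edges that have not moved in the first $j$ intervals then satisfies $o_{j+1}\le(1-1/C)o_j+CAnk^{-1/4}$. So at most $CAnk^{-1/4}$ half-edges stay in place throughout the period. Taking $k$ large, we see that \eqref{eq:dense} implies the lemma.

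Suppose that \eqref{eq:dense} first fails at time $t$, for a set $S$ with $\rho=|S|/n$. Then $\rho\le(\lambda/A)^4$. Take $k=\rho^{-3/2}$. Let $I$ be the $k$-period ending at $t$, or $[0,t)$ if that period does not fit. By Lemma~\ref{lem:created}, at most $Cn\sqrt\rho\log(2/\rho)$ edges inside $S$ were rewired during $I$. The other edges inside $S$ number at most $CAn\rho^{3/8}$ in the first case. In the second case they number at most $m_0(S)\le Cn\sqrt\rho$, by Cauchy--Schwarz. Hence $\rho^{1/4}\le C\rho^{3/8}$, which is false for large $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Fix $t$ and put $s=\max\{0,\lceil t-Rn/\alpha\rceil\}$. Generate the targets from time $s$ onwards by giving each half-edge its own list of independent uniform vertices. When the half-edge moves, it reads its list up to the next admissible entry. Wop at most $3Rn$ entries are read by time $t$, so all but $\eta n$ half-edges read at most $3R/\eta$ entries. If $s=0$, prepend the initial position to each list. This is legitimate because, given $m$, the initial positions are independent and uniform, conditioned on an event (simplicity) whose probability is bounded below.

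By Lemma~\ref{lem:ages}, all but $2\eta n$ edges of $G_t$ have both ends among the first $J=\lceil3R/\eta\rceil+1$ entries of the corresponding lists. Consider all graphs obtained by selecting some edges and, for each, one such entry from both lists.

The probability that one of these graphs has $\eta n$ edges meeting a set of at most $an$ vertices is at most $2^n(1+2J)^ma^{\eta n}$. If one of them has components of size at most $an$ and cycle rank at least $\eta n$, then it contains a forest with such components and $\eta n$ further edges, each inside a tree of the forest. Exposing the forest first, we bound this probability by $(1+2J^2)^ma^{\eta n}$. Both bounds are below $e^{-n}$ for small $a$. This proves (i) and (ii), with $3\eta$ in place of $\eta$.

For (iii), take $\eta=\min\{\frac12,(\lambda-2)/16\}$ and $a=a(\eta)$. Delete the edges at vertices of degree above $2\lambda/a$; by (i) there are at most $\eta n$. In the remaining graph, choose a partition of $V$ into parts $P$ that minimises
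\[
\#\{\text{edges between parts}\}+\frac\eta n\sum_P|P|^2.
\]
Comparison with the trivial partition shows that at most $\eta n$ edges join different parts. Comparison with splitting $P$ shows that at least $2\eta|W||P\setminus W|/n$ edges join any $W\subset P$ to $P\setminus W$. By (ii), the parts larger than $an$ have total cycle rank at least $m-n-3\eta n\ge\eta n$. One of them therefore has cycle rank at least $a\eta n$, and we take it as $H_t$.
\end{proof}

\section{Robustness of the giant component}\label{sec:robust}

For $\rho\ge\alpha L$, a \emph{$\rho$-window} is a union $I$ of $\lceil\rho/(\alpha L)\rceil$ consecutive blocks. Wop it contains at most $3\rho n$ rewirings. If its blocks satisfy (B1), then
\begin{equation}\label{eq:window}
\alpha\sum_{t\in I}\frac1{D_t}\le C\rho,\qquad
\alpha\sum_{t\in I}\frac{D_t(F)}{D_t}\ge\frac{g\rho n}{8\lambda}
\end{equation}
for every set $F$ of edges that are not rewired during $I$ and have cycle rank at least $gn/2$. The first bound is (B1) for the set of all edges, and the second uses $D_t\le\lambda n$.

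\begin{lemma}[{\bf Sprinkling on one scale}]\label{lem:sprinkle}
For every $\eta\in(0,1)$ there is $c\in(0,1)$ such that the following holds for all small enough $\rho$. Let $I=[s,s')$ be a $\rho$-window. Let $S$ be a set, known at time $s$, that has at least $\eta n$ vertices in components of $G_s$ larger than $\eta/\rho$. Wop, if the blocks of $I$ satisfy {\rm(B1)}, then for every set $E'$ of at most $c\rho n$ edges, some component of $G_{s'}-E'$ contains more than half the vertices of $H_s$ and at least $cn$ vertices of $S$.
\end{lemma}

\begin{proof}
Write $H=H_s$. Delete from $H$ the edges of $E'$ and the edges rewired during $I$, at most $4\rho n$ in all. By expansion, one remaining component $Q$ contains all but $8\rho n/g$ vertices of $H$.

\emph{Chunks.} Put $k=\lceil\kappa/\rho\rceil$, where $\kappa<\eta/2$ will be chosen small. Take a rooted spanning tree in each component of $G_s$ larger than $\eta/\rho$. Split these trees into edge-disjoint subtrees with between $k$ and $3k$ edges, called \emph{chunks}, by cutting off subtrees from the bottom. A non-root vertex is \emph{owned} by the chunk that contains the edge to its parent. A chunk is \emph{rich} if it owns at least $\eta k/2$ vertices of $S$. There are at most $n/k$ chunks and $\rho n/\eta$ roots, so the rich chunks own at least $\eta n/3$ vertices.

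Let $F$ be the set of edges that lie on a cycle of $H$, so that $\cyc(F)\ge gn$. Call a rewiring in $I$ \emph{useful} if $e_t\in F$ has not been rewired earlier in $I$, and $z_t$ is owned by a rich chunk not containing $e_t$. Apply \eqref{eq:window} to the edges of $F$ that are never rewired during $I$. This bounds the compensator of the number of useful rewirings from below, and so wop there are at least $c_1\rho n$ of them, where $c_1=\eta g/(100\lambda)$.

\emph{Conflicts.} Put $b=\lceil64/(gc_1)\rceil$. A rewiring \emph{involves} the chunk containing $e_t$ and the chunk owning $z_t$, if these exist. Two rewirings \emph{conflict} if (1) they involve a common chunk, or (2) their chosen edges have ends in $H$ at distance at most $2b$ in $H$.

At any time, the chunks involved so far contain at most $C\kappa n$ edges and own at most $C\kappa n$ vertices. By \eqref{eq:window} and Lemma~\ref{lem:conc}, wop at most $C\kappa\rho n$ rewirings have a conflict of type (1) with an earlier one. Each chunk is involved for the first time only once, so at most three times as many have any conflict of type (1).

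Similarly, at any time at most $C_b\rho n$ edges would cause a conflict of type (2) with an earlier rewiring, so wop at most $C_b\rho^2n$ rewirings have such a conflict. The remaining rewirings have pairwise distinct ends in $H$, so any rewiring has a conflict of type (2) with at most $C_b$ of them. Hence at most $C_b\rho^2n$ rewirings have any conflict of type (2). Choosing $\kappa$ and then $\rho$ small, we find at least $c_1\rho n/2$ useful rewirings without conflicts.

\emph{Connections.} For each of these, $H-e_t$ is connected and so contains a tree $T_t$ with $b$ vertices through $x_t$. Because there are no conflicts, $T_t$, the new edge $x_tz_t$ and the chunk owning $z_t$ form a connected subgraph of $G_{s'}$. For the same reason the trees $T_t$ are disjoint and the chunks are distinct. At most $2c\rho n$ of these subgraphs meet $E'$, and at most $8\rho n/(gb)$ of the trees miss $Q$. If $c\le c_1/16$, then at least $c_1\rho n/4$ rich chunks are connected to $Q$ in $G_{s'}-E'$. They own at least $c_1\eta\kappa n/8$ vertices of $S$.
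\end{proof}

One window attaches only a small part of $S$. However, $c$ does not depend on $\rho$, so the lemma can be used on many scales.

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
We prove $7\eta$-robustness. Take $c$ from Lemma~\ref{lem:sprinkle} and $\rho_0$ small. Put $J=\lceil c^{-2}\rceil$, $\rho_i=\rho_0(c/20)^i$ for $i\le J$, and $h=\rho_J$. Assume that $\alpha L\le h$. Suppose that $G_s$ has a cut with at most $hn$ edges and, on each side, more than $7\eta n$ vertices in components larger than $1/h$.

First assume that the $\rho_0$-window ending at $s$ fits in $[0,s)$. Let $s_i$ be the start of the $\rho_i$-window ending at $s$. In $G_{s_i}$ our cut has at most $4\rho_in$ edges. At most $6\rho_in$ components of $G_{s_i}$ are touched by new edges during this window. Each side of the cut therefore has at least $\eta n$ vertices in components of $G_{s_i}$ larger than $\eta/\rho_i$.

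Let $(S_i,S_i^c)$ be the first cut of $G_{s_i}$, in a fixed order, with these two properties. It is known at time $s_i$. Let $E_i$ be the set of edges crossing it in $G_s$. Then $|E_i|\le7\rho_in$, and so $|\bigcup_{j>i}E_j|\le c\rho_in$. By Lemma~\ref{lem:sprinkle}, applied to $S_i$ and to $S_i^c$, a single component of $G_s-\bigcup_{j>i}E_j$ has at least $cn$ vertices in each of them. Deleting $E_J,E_{J-1},\dots,E_0$ in turn thus disconnects at least $c^2n^2$ new pairs of vertices each time. This is impossible, since $(J+1)c^2>1$.

For smaller $s$, at most $3\rho_0n$ rewirings have occurred. We use two whp properties of $G(n,\lambda/n)$. First, there is $\rho'>0$ such that deleting any $\rho'n$ edges leaves a component containing all but $\eta n$ vertices of $\Gamma_0$ \cite[Theorem~3.9]{BJR}. Second, there is $k$ such that at most $\eta n$ vertices outside $\Gamma_0$ lie in components larger than $k$; this is the classical branching process approximation. Our cut has at most $4\rho_0n$ edges in $G_0$. For small $\rho_0$, one of its sides therefore has at most $2\eta n+6k\rho_0n\le3\eta n$ vertices in components of $G_s$ larger than $1/h$, again a contradiction.
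\end{proof}

\section{Closeness to local equilibrium}\label{sec:equil}

Fix a graph $G$ with the properties in Proposition~\ref{prop:thin}. Let $\Gamma$ be its largest component and $\mu(\sigma)$ the average of $\sigma$ over $\Gamma$. Let $(\omega_r)_{r\ge0}$ be the voter model on $G$ in which each vertex copies along each incident edge at rate $1$. Write $\mathcal L$ for its generator and $\mathbf E_\sigma$ for expectation when $\omega_0=\sigma$. By duality~\cite{HL}, $\omega_r$ has the law of $\sigma$ read at the time-$r$ positions of coalescing random walks that cross each edge at rate $1$. Their transition kernel $Q_r$ is symmetric.

Given a time $T_1$, let $w_e$ be the probability that the walks from the two ends of $e$ have not met by time $T_1$, and put $w(F)=\sum_{e\in F}w_e$. For $A\subset V$, define a law $\nu_A^\mu$ on $\{-1,1\}^A$ as follows: run the walks from $A$ for time $T_1$, and give each coalescence class an independent opinion with mean $\mu$.

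\begin{lemma}[{\bf Cycles prevent coalescence}]\label{lem:rank}
For fixed $\delta>0$, bounded $T_1$ and large $n$, every edge set $F$ satisfies $w(F)\ge\cyc(F)-2\delta n$.
\end{lemma}

\begin{proof}
Start a walk from every vertex. Counting measure on $V^2$ is invariant for two independent walks, and its flux into the diagonal is $4m$. So the expected number of pairs of distinct vertices that coalesce by time $T_1$ is at most $4mT_1$, and whp all classes have at most $a(\delta)n$ vertices. The edges inside classes then have cycle rank at most $\delta n$. At least $\cyc(F)-\delta n$ edges of $F$ must therefore join different classes.
\end{proof}

\begin{lemma}[{\bf Relaxation in bounded time}]\label{lem:relax}
For all $\Delta\ge1$ and $\delta>0$ there are $\eta<g/8$ and $T_*$ with the following property. Let $G$ be $\eta$-robust. Consider a family of sets $A$, each consisting of the ends of an edge $e_A$ and at most one further vertex of the same component, with every vertex in at most $\Delta$ sets. Then there are $T_1\le T\le T_*$ such that $\sum_{A\not\subset\Gamma}w_{e_A}\le\delta n$ and
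\[
\sum_A\big|\mathbf E_\sigma\varphi_A(\omega_T)-\nu_A^{\mu(\sigma)}(\varphi_A)\big|\le\delta n
\]
for all $\sigma$ and all $\varphi_A\colon\{-1,1\}^A\to[-2,2]$ that vanish unless $e_A$ is discordant.
\end{lemma}

\begin{proof}
Take $\eta<\min\{g/8,\delta/(36\Delta)\}$, $h=h(\eta)$ and $T_0=2\lambda/(h\eta)^2$. The sum over $A$ of the expected number of coalescence classes in $A$ decreases in time and is at most $\Delta n$. Hence, for some $1\le j\le1+\Delta/\eta$, it drops by at most $\eta n$ between $T_1=jT_0$ and $T=T_1+T_0$.

\emph{Sets outside $\Gamma$.} On a component with at most $1/h$ vertices, the number of $+1$ opinions is a simple random walk that jumps at rate at least $2$ until consensus. The expected consensus time is therefore at most $h^{-2}$. Starting from independent symmetric opinions, we get $w_e\le2/(h^2T_0)\le\eta$ on such components. By robustness of the cut $(\Gamma,\Gamma^c)$, at most $\eta n$ other vertices lie outside $\Gamma$. So $\sum_{A\not\subset\Gamma}w_{e_A}\le2\Delta\eta n$, and these sets contribute at most $8\Delta\eta n$.

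\emph{Sets inside $\Gamma$.} Put $f=Q_{T_0}\sigma$. The spectral theorem gives $\sum_{xy\in G}(f(x)-f(y))^2\le n/T_0$, and hence $\sum_{xy\in G}|f(x)-f(y)|\le h\eta n$. Thus, outside a set of levels $r\in[-1,1]$ of measure at most $\eta$, the cut defined by $\{f>r\}$ has at most $hn$ edges. One of its sides then contains at most $\eta n$ vertices of $\Gamma$. Integrating over $r$ shows that, on $\Gamma$, the function $f$ is within $\ell^1$-distance $3\eta n$ of its median. Its mean on $\Gamma$ is $\mu(\sigma)$, so
\begin{equation}\label{eq:flat}
\sum_{x\in\Gamma}|f(x)-\mu(\sigma)|\le6\eta n.
\end{equation}

After time $T_1$, let the remaining walks from $A$ continue independently. By the choice of $T_1$, this changes the laws by at most $\eta n$ in total variation, summed over $A$. Given the positions at time $T_1$, the opinions found are now independent, and their means are the values of $f$ at those positions. Since $Q_{T_1}$ is doubly stochastic, \eqref{eq:flat} shows that replacing these means by $\mu(\sigma)$ costs at most $6\Delta\eta n$ more. These sets therefore contribute at most $28\Delta\eta n$.
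\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equil}]
Write $G=G_s$, $\mu=\mu_s$ and $B=[s,s+Ln)$. Let $\delta'$ be small in terms of $\lambda,K,\delta$.

\emph{Step 1: choice of sets.} Call an edge \emph{regular} if all vertices within distance $2K$ of it in $G$ have degree at most $\Delta'$. By repeated use of Proposition~\ref{prop:thin}(i), all but $\delta'n$ edges are regular when $\Delta'$ is large. For each regular edge $e=xy$ take the set $\{x,y\}$. For each end of $e$ whose component $X$ in $G-e$ has at most $K$ vertices, take also the sets $\{x,y,v\}$, $v\in X$. Every vertex lies in at most $\Delta=\Delta(\Delta',K)$ of these sets. Apply Lemma~\ref{lem:relax} with $\Delta$ and $\delta'$. Below, $C_*$ depends on all the constants chosen so far, but not on $L$ or $\alpha$.

Wop $B$ contains at most $2\alpha Ln$ rewirings. For small $\alpha$, all but $2\delta'n$ edges are therefore regular and have their $2K$-neighbourhood unchanged throughout $B$.

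\emph{Step 2: no absorption.} As long as $|\mu(\sigma_t)|\le\frac34$, each opinion is held by at least $gn/8>\eta n$ vertices of $\Gamma$. Robustness then gives $D_t\ge h(\eta)n-2\alpha Ln\ge h(\eta)n/2$. Only rewired edges leave $\Gamma$, so $\sum_{v\in\Gamma}\sigma_t(v)$ has drift at most $C_*\alpha L$ per step in absolute value. By Azuma's inequality, for $\alpha L^2$ small, wop $|\mu(\sigma_t)-\mu|\le\delta'/\Delta$ up to time $s+Ln$. In particular, $\tau>s+Ln$.

\emph{Step 3: time averages.} Put $\Theta=\sum_{t\in B}1/D_t\ge L/\lambda$. For $\varphi=\sum_A\varphi_A$ as in Lemma~\ref{lem:relax}, define
\[
\Psi(\sigma)=\int_0^T\mathbf E_\sigma\varphi(\omega_r)\,dr,\qquad\text{so that}\qquad
\mathcal L\Psi(\sigma)=\mathbf E_\sigma\varphi(\omega_T)-\varphi(\sigma).
\]
We have $|\Psi|\le C_*n$. By duality and the symmetry of $Q_r$, one flip changes $\Psi$ by at most $4\Delta T$. Since $G_t$ and $G$ differ in at most $2\alpha Ln$ edges,
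\[
\E_t\Psi(\sigma_{t+1})-\Psi(\sigma_t)=\frac{\beta}{2D_t}\big(\mathcal L\Psi(\sigma_t)+O(C_*\alpha Ln)\big).
\]
By Azuma's inequality, for any $2^m+2K$ functions $\varphi$ chosen at time $s$, wop all of them satisfy
\[
\Big|\sum_{t\in B}\frac{\mathcal L\Psi(\sigma_t)}{D_t}\Big|\le C_*\big(\sqrt L\,n+\alpha Ln\Theta\big).
\]
Choose $L$ large and then $\alpha$ small, so that the right-hand side is at most $\delta'n\Theta$. Lemma~\ref{lem:relax} and Step 2 then give
\begin{equation}\label{eq:average}
\Big|\sum_{t\in B}\frac{\varphi(\sigma_t)}{D_t}-\Theta\sum_A\nu_A^\mu(\varphi_A)\Big|\le C\delta'n\Theta.
\end{equation}

\emph{Step 4: conclusion.} Let $\varphi$ count the discordant regular edges in a set $F$. By Step 1 and \eqref{eq:average}, for all $F$,
\[
\sum_{t\in B}\frac{D_t(F)}{D_t}=\Theta\Big(\frac{1-\mu^2}{2}\,w(F)+O(\delta'n)\Big).
\]
Since $(1-\mu^2)/2\ge\frac38$, Lemma~\ref{lem:rank} yields (B1). In particular, $\Theta\le8|B|/(gn)$. Taking for $F$ the regular edges outside $\Gamma$ yields (B2).

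For (B3), consider a set $A=\{x,y,v\}$ with $e_A=xy$. Under $\nu_A^\mu$, condition on the coalescence classes and on $\sigma(x)\ne\sigma(y)$. Then $\sigma(v)$ has mean $0$ if $v$ is in the class of $x$ or of $y$, and mean $\mu$ otherwise. Hence
\[
\varphi_A=\one_{\{\sigma(x)\ne\sigma(y)\}}\big(\iota\sigma(v)-(\iota\mu)_+\big)
\]
satisfies $\nu_A^\mu(\varphi_A)\le0$. Sum over the sets arising from components $X$ with $|X|=i$ and apply \eqref{eq:average}. The exceptional edges of Step 1 contribute at most $CK\delta'n\Theta$, so (B3) follows.
\end{proof}

\section{Stability of the mean opinion}\label{sec:stable}

It remains to exclude that one opinion retreats into the small components. By (B3), a piece that breaks off the giant component carries, on average, an opinion of the same sign as $\mu_s$. We turn this into a contraction estimate.

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
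Put
\begin{gather*}
\eta_1=g/4,\qquad K_1=\lceil1/h(\eta_1)\rceil,\qquad \xi=g/(10K_1),\\
\eta_2=\xi g/4,\qquad K=\max\{K_1,\lceil1/h(\eta_2)\rceil\},\qquad \varepsilon=\xi g/8.
\end{gather*}
For $j\le K$, let $n_j$ be the number of vertices in components of size $j$, and let $S_j$ be the sum of their opinions. With $\xi_j=\xi\one_{\{j>K_1\}}$, define
\[
Y_j^\iota=\iota S_j-\xi_jn_j,\qquad N^\iota=\sum_{j\le K}(Y_j^\iota)_+,\qquad \iota=\pm1.
\]
At the block times under consideration, the sum of all opinions is at most $2\varepsilon n$ in absolute value. Outside $\Gamma_s$, robustness leaves at most $\eta_1n$ vertices in components larger than $K_1$, and at most $\eta_2n$ in components larger than $K$. Moreover, $S_j$ differs from $(Y_j^+)_+-(Y_j^-)_+$ by at most $\xi_jn_j$. Therefore
\begin{equation}\label{eq:balance}
\big|\mu_s|\Gamma_s|+N^+-N^-\big|\le(2\varepsilon+\eta_2+\xi\eta_1)n=\tfrac34\xi gn.
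\end{equation}
We prove by induction over the blocks that
\begin{equation}\label{eq:invariant}
\max\{N^+,N^-\}\le4\xi K_1n.
\end{equation}
Together with \eqref{eq:balance}, this gives $|\mu_s|\le\xi+4\xi K_1/g\le\frac12$. At time $0$ it holds whp, because the opinions are independent and so $\sum_j|S_j|\le2\varepsilon n+o(n)$.

Consider a balanced block starting at $s$, put $\gamma=\alpha L$, and fix $\iota$. Flips do not change the conditional mean of $S_j$. Hence, wop, $n_j$ and $Y_j^\iota$ vary by at most $C_K\gamma n$ during the block. If $N^\iota<N^{-\iota}-\xi gn/4$ at time $s$, then for small $\gamma$ the bound on $N^\iota$ persists. Otherwise \eqref{eq:balance} gives $\iota\mu_s\le\xi$. We assume this from now on, and drop the superscript $\iota$.

Let $\mathcal G_t$ be the event that the component of $e_t$ has more than $2K$ vertices, and put
\[
p_t(i)=\P_t(\mathcal G_t,\ |X_t|=i),\qquad
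R_t(i)=\E_t\Big[\one_{\{|X_t|=i\}}\sum_{v\in X_t}(\iota\sigma_t(v)-\xi)\Big].
\]
On $\mathcal G_t$, at most one end of $e_t$ lies in a component of $G_t-e_t$ of size at most $K$. Since the order of the ends is uniform, $\sum_{i\le K}p_t(i)\le\frac12$.

Apart from an event of probability $O(K/n)$, a rewiring on $\mathcal G_t$ affects the components of size at most $K$ in three ways. The side of $y_t$ may become such a component. The component of $z_t$, if it has size $l\le K$, disappears. If moreover $|X_t|=i\le K-l$, then it merges with $X_t$ into a component of size $i+l$. The target is uniform, and $\xi_j$ is non-decreasing in $j$. Hence
\begin{equation}\label{eq:drift}
\frac{\E_tY_j(t+1)-Y_j(t)}{\alpha}\le-\frac{jY_j}{n}+R_t(j)
+\sum_{i+l=j}\Big(p_t(i)\frac{lY_l}{n}+R_t(i)\frac{n_l}{n}\Big)+\epsilon_{t,j},
\end{equation}
where $\epsilon_{t,j}\ge0$ and $\sum_j\epsilon_{t,j}\le\xi K_1+C_K(\P_t(\mathcal G_t^c)+1/n)$. The term $\xi K_1$ pays for replacing $\xi_j$ by $\xi$ on the detached piece when $j\le K_1$.

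Sum \eqref{eq:drift} over the block, replace $Y_l$ and $n_l$ by their values at time $s$, and apply (B2), (B3) and Azuma's inequality. Writing $Y_j'$ for the value at the end of the block and $\bar p(i)$ for the average of $p_t(i)$, we obtain wop
\[
Y_j'\le(1-\gamma j)Y_j+\gamma\sum_{i+l=j}\bar p(i)\,lY_l+\gamma n\epsilon_j,
\]
where $\epsilon_j\ge0$ and $\sum_j\epsilon_j\le\xi K_1+C_K(\delta+\gamma)$. Choose $\delta$ and $\gamma$ so small that this is at most $2\xi K_1$ and $\gamma K\le1$. All coefficients are then non-negative, so we may take positive parts and sum over $j$:
\[
\sum_j(Y_j')_+\le\sum_j\big(1-\tfrac12\gamma j\big)(Y_j)_++2\gamma\xi K_1n
\le\big(1-\tfrac12\gamma\big)N^\iota+2\gamma\xi K_1n.
\]
This preserves \eqref{eq:invariant}.
\end{proof}

\section{Rapid absorption}\label{sec:fast}

In $O(n)$ steps the density changes by $o(1)$, so it suffices to bound $\tau$. We drop the index $t$. Let $D(v)$ be the number of discordant edges at $v$, and let $p_j$ be the fraction of vertices of degree $j$.

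\begin{proof}[$\bullet$ Proof of Theorem~\ref{thm:fast}(a)]
Put $\theta=\alpha/\beta$, $a=\E_t[D(y)-1]\ge0$ and $c=\E_t[d(y)-D(y)]$. Let $W=\sum_v\binom{d(v)}2$. Up to $o(1)$, the drift per step of $W$ is at most $\alpha(\lambda-a-c)$. The drift of $D$ is $\beta(c-1-a)-\alpha/2$, because $x$ holds each opinion with probability $\frac12$. Hence
\[
\Phi_1=W/\alpha+D/\beta\quad\text{has drift at most}\quad\lambda-1-2a-\theta/2+o(1).
\]
The hypothesis says that $\theta>2(\lambda-1)$. Since $\Phi_1\ge0$ and initially $\Phi_1=O(n)$, optional stopping gives $\E[\tau\mid G_0,\sigma_0]=O(n)$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem~\ref{thm:fast}(b)]
Keep the notation above. Let $P_0=\P_t(D(y)=d(y))$ and $P_1=\P_t(d(y)=1)$. Let $P_2$ be the probability that $d(y)=2$ and the other edge at $y$ leads to a leaf, and let $P_2'$ be the probability that, in addition, this edge is discordant. Note that $P_1+P_2'\le P_0$. We estimate four more drifts, again up to $o(1)$.

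Let $R=\sum_v(D(v)-1)_+$. A flip changes the term of $y$ by $c-1+P_0-a$ on average, and lowers the other terms by at most $D(y)-1+\one_{\{D(x)\ge2\}}$ in total. A rewiring lowers $R$ by at most $\one_{\{D(x)\ge2\}}+\one_{\{D(y)\ge2\}}$. So the drift of $R$ is at least $\beta(c-1+P_0-3a)-2\alpha a$.

Let $\Lambda$ count the discordant edges that join a leaf to a vertex of degree $2$. Then $\Lambda/D\le2P_1$. A flip changes $\Lambda$ on average by at least $P_2-2P_2'-2P_1\ge P_2-2P_0$. A rewiring lowers it on average by at most $2P_1+P_2'+2\Lambda/(n-1)\le5P_0$. So its drift is at least $\beta(P_2-2P_0)-5\alpha P_0$.

Let $I$ count the isolated vertices and $J$ the components that consist of a single edge. The drift of $I$ is at most $\alpha(P_1-I/n)$. A new single-edge component either contains $y$ or has $x$ as a leaf, so the drift of $J$ is at most $\alpha(P_2+P_1-2J/n)$.

At least $n-m$ components are trees, and so $n-m\le I+J+(n-I-2J)/3$. With $\delta=\lambda-1$, this reads $(4I+2J)/n\ge1-3\delta-o(1)$. Now put
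\[
\Phi_2=\frac{D-R}{\beta}+(1+\theta)\Phi_1,\qquad
\Phi_3=\frac{4I+J}{\alpha}-\frac\Lambda\beta+(7+5\theta)\Phi_2.
\]
In the drift of $\Phi_2$ the terms in $a$ and $c$ cancel, leaving at most $-P_0+\delta-(1-\delta)\theta$. The drift of $\Phi_3$ is therefore at most
\[
(7+5\theta)P_0-1+3\delta+(7+5\theta)\big(-P_0+\delta-(1-\delta)\theta\big)\le-1+10\delta<0.
\]
Since $\Phi_3\ge-O(n)$ always and $\Phi_3=O(n)$ initially, optional stopping applies as before.
\end{proof}

For part (c), fix a large $M$ and work on the event $\{\tau>Mn\}$. Write $\av{\cdot}$ for the average over $t<Mn$. By Azuma's inequality, a function of the state that is $O(n)$ and has bounded increments has, whp, average drift $O(1/M)$. We use $\approx$ and $\lesssim$ for relations that hold up to such errors, whose constants may depend on $\alpha$ but not on $M$. For example, the number of vertices of degree at most $j$ gives
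\begin{equation}\label{eq:flux}
\av{\P_t(d(y)=j+1)}\approx\av{p_j}.
\end{equation}

\begin{lemma}[{\bf Isolated vertices persist under slow rewiring}]\label{lem:isolated}
There is $c_0=c_0(\lambda)\in(0,\frac12)$ such that, for $\alpha\le c_0$ and $M$ large, whp either $\tau\le Mn$ or $\av{p_0}\ge c_0$.
\end{lemma}

\begin{proof}
We show that for all $k\ge1$ and $\eta>0$ there is $\eta'>0$ such that
\begin{equation}\label{eq:implication}
\alpha\le\eta'\ \text{ and }\ \av{p_0+\dots+p_{k-1}}\le\eta'\quad\Longrightarrow\quad\av{p_k}\le10\eta.
\end{equation}
Since $\sum_{k\le3\lambda}p_k\ge\frac12$, the lemma follows by downward induction on $k$.

Put $r=\lceil1/\eta\rceil$. By Proposition~\ref{prop:thin}(i) and the bound $\sum_j(j+6)p_j\le\lambda+7$, there is $\Delta>k$, bounded in terms of $\lambda,k,\eta$, such that $(\Delta+6)\av{p_\Delta}\le\eta$ and the vertices of degree above $\Delta$ always meet at most $\eta n$ edges. Let $G^\Delta$ be the graph induced on the other vertices, and measure distances in $G^\Delta$. Let $V_0$ be the set of vertices of degree $k$, and $V_j$ the set of vertices within distance $j$ of $V_0$.

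Call a cycle \emph{short} if its length is at most $2r$. Whp all degrees stay below $\log n$ until time $Mn$. By a first moment bound, only $o(n)$ short cycles are then ever present or created. Rewiring an edge of a cycle destroys that cycle, so $\av{\P_t(e_t\text{ lies on a short cycle})}=o(1)$.

\emph{Few steps occur near $V_0$.} Put $b_j=\av{\P_t(y\in V_j)}$, and consider the number of discordant edges of $G^\Delta$ that meet $V_j$. Given a flip, it changes on average by
\[
\sum_{vv'}\frac{D(v)+D(v')}{2D}\big(1-2\cdot\one_{\{\sigma(v)\ne\sigma(v')\}}\big)
\ge\P_t(y\in V_{j+1}\setminus V_j)-4\Delta\,\P_t(y\in V_j),
\]
where the sum is over the edges of $G^\Delta$ that meet $V_j$. A rewiring changes it by a bounded amount. Hence $b_{j+1}\lesssim(1+4\Delta)b_j+C_{r,\Delta}\alpha$ for $j<2r$, and by \eqref{eq:flux},
\begin{equation}\label{eq:near}
b_{2r}\lesssim C_{r,\Delta}\big(\av{p_{k-1}}+\alpha\big).
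\end{equation}

\emph{Hence $V_0$ is nearly separated.} Let $X$ be a largest subset of $V_0$ with pairwise distances above $2r$, and put $Z=|V_0|-|X|$. Call a rewiring \emph{clean} if $x,y\notin V_{2r}$, $d(y)\ne\Delta+1$, $d(z)\ne k-1$, $z\ne y$, and $e_t$ lies on no short cycle. After a clean rewiring, $X\setminus\{z\}$ is still separated, and $y$ can be added to it if $y$ enters $V_0$. So $Z$ does not increase, and it decreases if $z\in V_0\setminus X$.

After any rewiring, $V_0$ has gained at most two vertices. Separation is restored by removing the points of $X$ within distance $r$ of an end of a new edge of $G^\Delta$, and there is at most one such point for each end that was already in $G^\Delta$. So $Z$ increases by at most $4+(\Delta+1)\one_{\{d(y)=\Delta+1\}}$. Averaging the drift of $Z$ and using \eqref{eq:flux} gives
\begin{equation}\label{eq:Z}
\av{Z/n}\lesssim10b_{2r}+5\av{p_{k-1}}+(\Delta+6)\av{p_\Delta}.
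\end{equation}

\emph{Separated sets are small.} At most $n/r$ points of $X$ lie in components of $G^\Delta$ with more than $r$ vertices. Every other component contains at most one point of $X$. Of these components, $o(n)$ contain a cycle, and at most $\eta n$ are adjacent to a vertex of degree above $\Delta$. The rest are tree components of the whole graph, and those that meet $V_0$ have at least two leaves. So $|X|/n\le2\eta+p_1/2+o(1)$, and
\[
\av{p_k}\lesssim\av{Z/n}+2\eta+\tfrac12\av{p_1}.
\]
For $k=1$ the last term is absorbed into the left-hand side, and for $k\ge2$ it is at most $\eta'$. Together with \eqref{eq:near} and \eqref{eq:Z}, this proves \eqref{eq:implication}.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem~\ref{thm:fast}(c)]
Suppose that $\tau>Mn$. Put $q_k^\pm=\av{\P_t(d(y)=k,\ \sigma(y)=\pm1)}$, so that $q_0^\pm=0$. Let $Y_k$ count the vertices with degree $k$ and opinion $+1$, with $Y_{-1}=0$. Whp $Y_k\le(u+o(1))n$ throughout. The average drift of $Y_k$ gives
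\[
\beta(q_k^--q_k^+)+\alpha\big(q_{k+1}^+-q_k^++\av{Y_{k-1}-Y_k}/n\big)\approx0,
\]
and hence
\begin{equation}\label{eq:q}
\beta q_k^-+\alpha q_{k+1}^+\lesssim q_k^++\alpha u,\qquad k\ge0.
\end{equation}

If $\alpha\le c_0$, then the cases $k=0,1$ give $q_1^+\lesssim u$ and $q_1^-\lesssim4u$. By \eqref{eq:flux} and Lemma~\ref{lem:isolated}, it follows that $c_0\lesssim5u$.

If $\alpha>c_0$, then \eqref{eq:q} gives $q_k^+\lesssim(2/c_0)^ku$. On the other hand, $y$ has opinion $+1$ with probability $\frac12$, and by \eqref{eq:flux} its degree is at most $4\lambda+1$ with average probability at least $\frac34$, up to the same errors. So $\frac14\lesssim\sum_{k\le4\lambda+1}q_k^+$.

For $u$ below a constant $u_0(\lambda)$ and $M$ large, both conclusions are false. Hence $\tau\le Mn$ whp.
\end{proof}

\end{document}
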